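# Tree Edit Distance: A Short Proof of Near-Linear-Time Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tree edit distance (TED) counts the node insertions, deletions, and relabelings that separate two ordered labeled forests. Hu, Kociumaka, Nogler, and Saha [arXiv, 2026] showed that it can be approximated within a factor of $(\log n)^{O(1/\delta)}$ in $O(n^{1+\delta})$ time. We give a short, self-contained proof of this theorem for the full range $0<\delta<1$. It keeps their algorithmic outline and makes three changes.

- The total variation of an integer function replaces the theory of edit distances between subforests.
- A one-step splitting rule, applied afresh to each subproblem, replaces the global hierarchical decomposition.
- One random spine node and an expectation bound replace the analysis of good shift selections.

## 1 Introduction

The *tree edit distance* goes back to Selkow [Sel77] and Tai [Tai79] and extends string edit distance (ED) to hierarchical data. For rooted, ordered, labeled forests $F$ and $G$, the value $\mathsf{ted}(F,G)$ is the least number of edits that turn $F$ into $G$. An edit (i) relabels a node, (ii) deletes a node and puts its children in its place, or (iii) inserts a node, reversing a deletion.

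Exact computation takes $\tilde O(n^{(3+\omega)/2})$ time [NPSVXY25]. Boroujeni, Ghodsi, Hajiaghayi, and Seddighin [BGHS19] obtained ratio $1+\varepsilon$ in near-quadratic time and ratio $O(\sqrt n)$ in near-linear time.

Much more is known for strings. Andoni, Krauthgamer, and Onak [AKO10] achieved ratio $(\log n)^{O(1/\delta)}$ in $O(n^{1+\delta})$ time. The ratio was later made constant for fixed $\delta$ [AN20], and a recent preprint claims an almost-linear-time approximation scheme [OAI26]. These results do not transfer directly, since the reduction from TED to ED in [DGHKS25] loses a factor of $\tilde O(\sqrt n)$.

Hu, Kociumaka, Nogler, and Saha [HKNS26] recently matched the guarantee of [AKO10] for forests. Their proof first develops edit distances between possibly unbalanced subforests and a new hierarchical forest decomposition.

> **Question:** *How much of this machinery does near-linear-time approximation need?*

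**Our Results.** We show that little of it is needed, by reproving the first main theorem of [HKNS26].

**Main Theorem 1** ([HKNS26]). *Given $n$-node forests $F,G$ and a real number $0<\delta<1$, a randomized algorithm running in $O(n^{1+\delta})$ time can approximate $\mathsf{ted}(F,G)$ within a factor of $(\log n)^{O(1/\delta)}$ with high probability.*

All hidden constants are independent of $\delta$, so $\delta$ may depend on $n$. Besides Tai's description of TED by alignments, we use only Bernstein's inequality, the edge bound for outerplanar graphs, and balanced search trees. We do not treat the sublinear and dynamic theorems of [HKNS26], which use further properties of their decomposition.

## 2 Overview

**The Known Outline.** The algorithm of [AKO10], as presented in [BCFN22], splits a string recursively into $c$ pieces, over $d\approx\log_c n$ levels. Each piece chooses a shift into the other string and pays for differing from its parent's shift. The optimal total cost is called the *tree distance*. If the edit distance is at most $k$, then $O(k)$ shifts per piece suffice. Precision sampling estimates the tree distance while expanding only $(n/k)(\log n)^{O(d)}$ pieces.

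In a forest, the two parentheses of a node must stay in the same piece. Pieces therefore consist of up to two intervals and have $\Theta(k^2)$ shifts. The remedy of [HKNS26] uses the *spine*, the nodes with one parenthesis in each interval. Matching a spine node ties the two shifts together, and deleting the spine makes the intervals independent. Either way, only $O(k)$ shifts remain. We keep this idea and change three things.

**Total Variation.** We record an alignment by how far it moves each parenthesis. Up to constants, TED is the minimum, over arbitrary integer functions, of the number of misplaced nodes plus the total variation (Lemma 3.1). Such functions need not respect order, so solutions for different pieces can simply be added. This removes the subforest distances, augmented alignments, and exchange arguments of [HKNS26, Section 3].

**No Global Hierarchy.** In [HKNS26], the decompositions at different scales are proved to nest and are then extended to a DAG, so that both ways of treating a spine share subproblems. We share nothing. The duplication costs a factor of $2^{O(d)}$, which is dominated by the $(\log n)^{O(d)}$ already paid for sampling.

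**One Anchor.** The proof in [HKNS26] samples $\Theta(\log n)$ spine nodes, classifies pieces by comparing their local distance with their spine length, and runs two interlocking inductions. We sample one node. If an optimal alignment edits $j$ of the $m$ spine nodes, the sample fails with probability $j/m$. Deleting the spine then costs $m$, so the expected loss is just $j$.

**Other Sources.** The cutting rule in Lemma 4.1 is one level of the construction in [HKNS26, Section 4]. Lemma 5.5 is a standard computation that is also used there. Lemma 5.4 is a version of the Precision Sampling Lemma [AKO10]. We prove it by combining threshold sampling [DLT05] with the sandwich argument of [AKO11], where the similarity to such sampling schemes is already noted.

## 3 Preliminaries

We work on a word RAM and assume that $n$ exceeds a suitable constant. Put $L=\lceil\log_2 2n\rceil$ and $q=L/(L-1)$, so that $q^{2L}\le16$.

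**Approximation.** For $\alpha\ge1$, a number $\tilde a$ is an *$(\alpha,\beta)$-approximation* of $a\ge0$ if $a/\alpha-\beta\le\tilde a\le\alpha a+\beta$. This relation is preserved by taking minima and by adding the same nonnegative number to $a$ and $\tilde a$. Under sums, the errors $\beta$ add.

**Forests and Alignments.** We write each forest as a string of labeled parentheses on the positions $P=\{0,\dots,2n-1\}$. A node $u$ occupies two *twin* positions $l(u)<r(u)$. Nodes do not cross: the intervals $[l(u),r(u)]$ are pairwise nested or disjoint.

An *alignment* is a partial matching between the nodes of $F$ and $G$ such that the map $l(u)\mapsto l(v)$, $r(u)\mapsto r(v)$, taken over all matched pairs $(u,v)$, is increasing. Its cost is the number of unmatched nodes in both forests plus the number of matched pairs with different labels. The minimum cost equals $\mathsf{ted}(F,G)$ [Tai79]. We denote this value by $t$.

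**Displacements.** A *displacement* is a function $\varphi:\mathbb Z\to\mathbb Z$ that vanishes outside $P$. Its *variation*
$$V(\varphi)=\sum_{x\in\mathbb Z}|\varphi(x)-\varphi(x-1)|$$
is subadditive. We say that $\varphi$ *preserves* $u\in F$ if some $v\in G$ with the same label satisfies
$$l(v)=l(u)+\varphi(l(u))\qquad\text{and}\qquad r(v)=r(u)+\varphi(r(u)).$$
For $X\subseteq P$, a *node of $X$* is a node of $F$ with both positions in $X$. Let $\mathrm{miss}_X(\varphi)$ count the nodes of $X$ that $\varphi$ does not preserve.

**Lemma 3.1.**

*(a) Every displacement $\varphi$ satisfies $t\le2(\mathrm{miss}_P(\varphi)+V(\varphi))$.*

*(b) Some displacement $\varphi$ satisfies $\mathrm{miss}_P(\varphi)\le t$, $V(\varphi)\le2t$, and $\max|\varphi|\le t$.*

*Proof.* (a) Let $p(x)=x+\varphi(x)$, and call $x\in\{0,\dots,2n\}$ a *record* if $p(x)>p(x')$ for all $x'<x$. As $x$ goes from $-1$ to $2n$, the running maximum of $p$ rises from $-1$ to at least $2n$. It rises only at records, and at a record $x$ it rises by at most
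$$p(x)-p(x-1)\le1+|\varphi(x)-\varphi(x-1)|.$$
Hence at most $V(\varphi)$ of these $2n+1$ positions are not records.

Match every preserved node whose two positions are records with its image in $G$. Since $p$ is increasing on records, this is an alignment. It changes no label and leaves at most $\mathrm{miss}_P(\varphi)+V(\varphi)$ nodes unmatched in each forest.

(b) Take the map on positions given by an optimal alignment, and add $-1\mapsto-1$ and $2n\mapsto2n$. Set $\varphi(x)=y-x$ if $x\mapsto y$, and $\varphi(x)=\varphi(x-1)$ for all other $x\in P$. Every node matched to an equal label is preserved, so $\mathrm{miss}_P(\varphi)\le t$.

For consecutive pairs $x\mapsto y$ and $x'\mapsto y'$, the jump of $\varphi$ at $x'$ has size $|(y'-y)-(x'-x)|$. This is at most the number of unmatched positions between the two pairs, counted in both strings. There are at most $2t$ unmatched positions in total, so $V(\varphi)\le2t$. Since $\varphi$ starts and ends at zero, $\max|\varphi|\le V(\varphi)/2\le t$. ∎

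## 4 A One-Step Decomposition of Forests

Fix an integer $2\le c\le2n$. Put $b=6c$ and $d=\lceil\log_c2n\rceil$, so that $1\le d\le L$.

A *region of height $h$* is a set $X\subseteq P$ given as one interval or as two disjoint intervals $I<J$. These intervals are its *sides*, and each has between $1$ and $c^h$ positions. The *spine* of a two-sided region consists of the nodes of $F$ that open in $I$ and close in $J$. We require the spine to be nonempty and denote its size by $m_X$.

We regard $P$ as a one-sided region of height $d$, and each side of a region as a one-sided region of the same height.

**Lemma 4.1.** *In $O(|X|)$ time, a region $X$ of height $h\ge1$ can be partitioned into at most $b$ regions of height $h-1$, called its children. Every side of a child lies in a side of $X$, and every node of $X$ is a node of some child.*

*Proof.* Divide each side into at most $c$ blocks of length at most $c^{h-1}$. Call a position *outgoing* if its twin lies in another of these blocks, and say that it *leads to* that block.

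Suppose that $x<y<z$ are outgoing positions of a block $B$, and that $x$ and $z$ lead to $B'$. Since nodes do not cross, the twin of $y$ lies between the twins of $x$ and $z$, so $y$ also leads to $B'$. The outgoing positions of $B$ thus form consecutive groups, one per destination. Cut $B$ immediately after the last position of each group. Every resulting piece contains exactly one group, except that the last piece may contain none.

A piece without a group becomes a one-sided child. The piece of $B$ leading to $B'$ and the piece of $B'$ leading to $B$ together become a two-sided child. A node joining two blocks therefore stays in one child. A node within one block encloses no outgoing position, so no cut separates its parentheses.

There are at most $2c$ one-sided children. The two-sided children are the edges of a simple graph on at most $2c$ blocks. These edges do not cross, so the graph is outerplanar and has fewer than $4c$ edges. One scan of $X$ finds the pieces, and the twin of the last position of each group identifies the partner piece. ∎

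A region of height $0$ has no children.

## 5 A Near-Linear-Time Approximation Algorithm for TED

We define a recurrence that approximates $t$ (Section 5.1), estimate it by sampling (Section 5.2), and deduce the theorem (Section 5.3). Two general-purpose lemmas are proved in Section 5.4.

### 5.1 Tree Distance with One Anchor

Fix an integer $1\le k\le4n$, our guess for $t$. A *shift* of a region $X$ is a displacement that vanishes outside $X$, is constant on each side, and takes values in $[-k,k]$. Viewing shifts as vectors with one coordinate per side, we have
$$V(\sigma-\tau)\le2\|\sigma-\tau\|_1.\tag{1}$$
A shift of $X$ restricts to a shift of any child or side. We leave these restrictions implicit.

Each region has a set $S_X$ of *admissible* shifts.

- If $X$ is one-sided, all its shifts are admissible.
- If $X$ is two-sided, choose a uniformly random spine node as its *anchor*. A shift is admissible if it preserves the anchor.

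In the second case, the first coordinate determines the anchor's image in $G$, and hence the second coordinate. In both cases, $|S_X|\le2k+1$ and $S_X$ can be listed in $O(k)$ time.

**Definition 5.1 (Tree Distance).** For a shift $\sigma$ of $X$, let
$$\mathrm{move}_X(\sigma)=\min_{\tau\in S_X}\Big(2\|\sigma-\tau\|_1+\sum_{Y\text{ child of }X}\mathrm{TD}_Y(\tau)\Big),$$
where $\min\emptyset=\infty$. If $X$ is one-sided, set $\mathrm{TD}_X(\sigma)=\mathrm{move}_X(\sigma)$. If $X$ has sides $I$ and $J$, set
$$\mathrm{TD}_X(\sigma)=\min\{\mathrm{move}_X(\sigma),\ \mathrm{cut}_X(\sigma)\},\qquad \mathrm{cut}_X(\sigma)=m_X+\mathrm{TD}_I(\sigma)+\mathrm{TD}_J(\sigma).$$

Starting from $P$ and passing repeatedly to children and sides gives a *recursion tree*, whose shape does not depend on the anchors. It has depth at most $2d$ and degree at most $b+2$, hence $c^{O(d)}=n^{O(1)}$ vertices. We treat distinct vertices as distinct regions with independent anchors, even if they contain the same positions.

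By choosing $\tau=\sigma$ in every one-sided region and $\mathrm{cut}$ in every two-sided region, we pay exactly one unit per node. Thus
$$0\le\mathrm{TD}_X(\sigma)\le|X|.\tag{2}$$

**Lemma 5.2 (Lower Bound).** *For every $k$ and every choice of anchors, $t\le2\,\mathrm{TD}_P(0)$.*

*Proof.* We show by induction on the recursion tree that, for every shift $\sigma$ of $X$, some displacement $\psi$ vanishing outside $X$ satisfies
$$\mathrm{miss}_X(\sigma+\psi)+V(\psi)\le\mathrm{TD}_X(\sigma).$$
The lemma then follows from Lemma 3.1(a).

If $\mathrm{cut}$ attains the minimum, add the displacements given by induction for $I$ and $J$. The term $m_X$ pays for all the remaining nodes of $X$.

If $\mathrm{move}$ attains the minimum at $\tau$, take $\psi=(\tau-\sigma)+\sum_Y\psi_Y$, where $\psi_Y$ is given by induction for $Y$ and $\tau$. By (1),
$$V(\psi)\le2\|\sigma-\tau\|_1+\sum_YV(\psi_Y).$$
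On each child $Y$ we have $\sigma+\psi=\tau+\psi_Y$, so Lemma 4.1 gives
$$\mathrm{miss}_X(\sigma+\psi)=\sum_Y\mathrm{miss}_Y(\tau+\psi_Y).$$
This equality also holds at height $0$, where the only possible node of $X$ is its anchor, which $\tau$ preserves. Adding the last two displays completes the induction. ∎

**Lemma 5.3 (Upper Bound).** *If $t\le k$, then $\mathbb E[\mathrm{TD}_P(0)]=O(bdt)$.*

*Proof.* Fix $\varphi$ from Lemma 3.1(b). Its values lie in $[-k,k]$. Define
$$\mathrm{err}(X)=\sum_{x\in X}|\varphi(x)-\varphi(x-1)|+\#\{u\in F: l(u)\in X,\ \varphi\text{ does not preserve }u\},$$
$$\mathrm{dev}_X(\sigma)=\sum_{I\text{ side of }X}\ \max_{x\in I}|\sigma(x)-\varphi(x)|.$$
The function $\mathrm{err}$ is additive over disjoint sets. Since $\mathrm{err}(P)\le3t$ and $\mathrm{dev}_P(0)\le t$, it suffices to prove that
$$\mathbb E[\mathrm{TD}_X(\sigma)]\le2\,\mathrm{dev}_X(\sigma)+(4b+1)(h+1)\,\mathrm{err}(X)\tag{3}$$
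for every region $X$ of height $h$ and every fixed shift $\sigma$. We use induction on $h$.

Call a shift $\tau$ of $X$ *faithful* if it agrees with $\varphi$ at some position of each side. Then $\|\sigma-\tau\|_1\le\mathrm{dev}_X(\sigma)$. Also $|\tau-\varphi|\le\mathrm{err}(X)$ throughout $X$, so $\mathrm{dev}_Y(\tau)\le2\,\mathrm{err}(X)$ for each of the at most $b$ children $Y$. By induction, every fixed faithful $\tau$ satisfies
$$\mathbb E\Big[2\|\sigma-\tau\|_1+\sum_Y\mathrm{TD}_Y(\tau)\Big]\le U_X(\sigma):=2\,\mathrm{dev}_X(\sigma)+\big(4b+(4b+1)h\big)\,\mathrm{err}(X).$$

If $X$ is one-sided, faithful shifts exist and are admissible. Hence $\mathbb E[\mathrm{TD}_X(\sigma)]\le U_X(\sigma)$, which implies (3).

If $X$ has sides $I$ and $J$, condition on its anchor $u$. This does not affect the other anchors.

- If $\varphi$ preserves $u$, then $\tau=(\varphi(l(u)),\varphi(r(u)))$ is faithful and admissible. The conditional expectation of $\mathrm{TD}_X(\sigma)$ is at most $U_X(\sigma)$.
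- Otherwise, use $\mathrm{cut}$ and the one-sided case. The conditional expectation is at most $m_X+U_I(\sigma)+U_J(\sigma)=m_X+U_X(\sigma)$.

The second case has probability at most $\mathrm{err}(X)/m_X$. Therefore $\mathbb E[\mathrm{TD}_X(\sigma)]\le U_X(\sigma)+\mathrm{err}(X)$, which is (3). ∎

### 5.2 Estimating the Tree Distance

Given a tolerance $\beta>0$, let $\gamma=\beta/L^3$. A *threshold for $\beta$* is a uniformly random element $\theta$ of $\{\gamma/b,\,2\gamma/b,\dots,\gamma\}$. It defines a nondecreasing rounding function
$$\rho_\theta(a)=\begin{cases}\max(a,\gamma)&\text{if }a\ge\theta,\\0&\text{otherwise.}\end{cases}$$

**Lemma 5.4 (Precision Sampling).** *Fix $\alpha\ge1$ and at most $b$ numbers $a_i\ge0$, and draw independent thresholds $\theta_i$ for $\beta$. With probability at least $1-4\exp(-L^2/6)$, the following holds for all choices of numbers $\tilde a_i$ simultaneously. If each $\tilde a_i$ is an $(\alpha,\theta_i/L)$-approximation of $a_i$, then $\sum_i\rho_{\theta_i}(\tilde a_i)$ is a $(q^2\alpha,\beta)$-approximation of $\sum_ia_i$.*

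**Lemma 5.5.** *Let $Q,S$ be sets of at most $N$ points in $\mathbb Z$ or $\mathbb Z^2$, with weights $g(\tau)$ for $\tau\in S$. The values $\min_{\tau\in S}(2\|\sigma-\tau\|_1+g(\tau))$ for all $\sigma\in Q$ can be computed with $O(N\log N)$ operations.*

The procedure below follows Definition 5.1, rounding the terms of each sum over children. It receives a set $Q$ of at most $2k+1$ shifts and returns an estimate $\Delta_X(\sigma)$ of $\mathrm{TD}_X(\sigma)$ for every $\sigma\in Q$.

> **Algorithm 1: $\mathrm{Estimate}(X,Q,\beta)$**
>
> 1. If $|X|\le\beta$, return $0$ for every $\sigma\in Q$.
> 2. Compute the children of $X$. If $X$ is two-sided, scan it to find the spine and draw the anchor. List $S_X$.
> 3. For each child $Y$, draw a fresh threshold $\theta_Y$ for $\beta$ and call $\mathrm{Estimate}(Y,S_X,\theta_Y/L)$.
> 4. Using Lemma 5.5, set $\Delta_X(\sigma)=\min_{\tau\in S_X}\big(2\|\sigma-\tau\|_1+\sum_Y\rho_{\theta_Y}(\Delta_Y(\tau))\big)$ for all $\sigma\in Q$.
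> 5. If $X$ has two sides $I,J$, call $\mathrm{Estimate}(I,Q,\beta/2)$ and $\mathrm{Estimate}(J,Q,\beta/2)$. Replace $\Delta_X(\sigma)$ by $m_X+\Delta_I(\sigma)+\Delta_J(\sigma)$ wherever this is smaller.
> 6. Return $\Delta_X$.

A *run* is the call $\mathrm{Estimate}(P,\{0\},bk)$.

**Lemma 5.6.** *A run returns a $(16,bk)$-approximation of $\mathrm{TD}_P(0)$ with probability $1-n^{-\Omega(\log n)}$. Its expected running time is $nL^{O(d)}$.*

*Proof.* **Correctness.** Fix the anchors of the whole recursion tree in advance, so that all values of $\mathrm{TD}$ are constants. Consider a call of height $h\ge1$ that passes Step 1. Its tolerance is determined before its thresholds are drawn. For each $\tau\in S_X$, we may therefore apply Lemma 5.4 to the numbers $\mathrm{TD}_Y(\tau)$ with $\alpha=q^{2(h-1)}$. There are $n^{O(1)}$ such applications, so all succeed with probability $1-n^{-\Omega(\log n)}$.

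In that event, induction on the recursion tree shows that every call of height $h$ returns $(q^{2h},\beta)$-approximations:

- Step 1 is accurate by (2).
- Step 4 approximates $\mathrm{move}_X$ by Lemma 5.4, and is exact when $h=0$.
- Step 5 approximates $\mathrm{cut}_X$, since it adds two errors of $\beta/2$.

At the root, $q^{2d}\le16$.

**Complexity.** Give each call the *weight* $w=|X|/\beta$. A threshold for $\beta$ satisfies
$$\mathbb E[1/\theta]=\frac1\gamma\sum_{j=1}^b\frac1j=\frac{O(L^4)}\beta .$$
Since the children partition $X$, the calls made in Step 3 have expected total weight $O(L^5)\,w$. Those made in Step 5 have total weight $2w$. The recursion has depth at most $2d$, so the expected total weight of all calls is
$$\frac{2n}{bk}\,L^{O(d)}.$$

A call that passes Step 1 performs $O(|X|+bkL)$ operations, including those of its subcalls that stop in Step 1. Such a call has $w>1$. It also has $|X|=w\beta\le wbk$, because tolerances only decrease. It therefore performs $O(w\cdot bkL)$ operations, and the expected total is $nL^{O(d)}$.

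All finite values computed are of size $n^{O(1)}$ and are integer multiples of $(bL^4)^{-(2d+1)}$. Exact arithmetic thus adds only a factor of $L^{O(1)}$. ∎

### 5.3 Proof of Main Theorem 1

Test in linear time whether $F=G$, and output $0$ if so. Otherwise $1\le t\le2n$.

For each $k\in\{1,2,4,\dots,2^L\}$, perform $\Theta(L)$ independent runs. Abort a run once it exceeds four times the expected time bound of Lemma 5.6. A completed run with result $\Delta$ *proposes* the value $32(\Delta+bk)$. Output the smallest proposal, or $2n$ if there is none. The total time is $O(nL^{Cd})$ for an absolute constant $C$.

With high probability, all completed runs are accurate in the sense of Lemma 5.6. By Lemma 5.2, each of them then satisfies
$$t\le2\,\mathrm{TD}_P(0)\le32(\Delta+bk)\le512\,\mathrm{TD}_P(0)+64\,bk.$$
Now consider the guess with $t\le k<2t$. By Lemma 5.3 and two applications of Markov's inequality, each run for this guess completes and has $\mathrm{TD}_P(0)=O(bdt)$ with probability at least $1/2$. With high probability, some run does both. The output then lies between $t$ and $O(cd)\cdot t$.

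It remains to choose $c=L^{\lceil2C/\delta\rceil}$. If $c>2n$, skip the runs and output $2n$, which is already a $c$-approximation. Otherwise $d\le2\log_c2n$, and
$$L^{Cd}\le(2n)^{2C\log_cL}\le(2n)^\delta.$$
In both cases the time is $O(n^{1+\delta})$ and the ratio is $O(cL)=(\log n)^{O(1/\delta)}$. ∎

### 5.4 Deferred Proofs

*Proof of Lemma 5.4.* Write $\rho_i=\rho_{\theta_i}$. Every $(\alpha,\theta_i/L)$-approximation $\tilde a_i$ of $a_i$ satisfies
$$\rho_i\Big(\frac{a_i}{q\alpha}\Big)\le\rho_i(\tilde a_i)\le\rho_i(q\alpha a_i).\tag{4}$$
Indeed, if the left term is nonzero, then $\theta_i\le a_i/\alpha$, so $\tilde a_i\ge(1-1/L)\,a_i/\alpha=a_i/(q\alpha)$. If the middle term is nonzero, then $\theta_i\le\tilde a_i$, so $\tilde a_i\le\alpha a_i+\tilde a_i/L$, that is, $\tilde a_i\le q\alpha a_i$. Monotonicity of $\rho_i$ gives (4).

Next, fix any numbers $x_i\ge0$ with sum $x$, and let $Z=\sum_i\rho_i(x_i)$. A term with $x_i\ge\gamma$ is the constant $x_i$. Any other term takes values in $\{0,\gamma\}$ and has mean in $[x_i-\gamma/b,\,x_i]$. Hence $\mu=\mathbb E[Z]$ lies in $[x-\gamma,x]$, and $\mathrm{Var}(Z)\le\gamma\mu$.

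The terms are independent, and each is within $\gamma$ of its mean. For $s=\mu/L+\beta/2$, Bernstein's inequality gives
$$\Pr\big[|Z-\mu|\ge s\big]\le2\exp\Big(-\frac{s^2}{2\gamma\mu+2\gamma s/3}\Big)\le2\exp\Big(-\frac{s}{3L\gamma}\Big)\le2\exp(-L^2/6).$$
Outside this event, $x/q-\beta\le Z\le qx+\beta$, because $\gamma\le\beta/2$ and $1+1/L\le q$.

Apply this once with $x_i=a_i/(q\alpha)$ and once with $x_i=q\alpha a_i$. Neither event depends on the $\tilde a_i$, and summing (4) over $i$ proves the lemma. ∎

*Proof of Lemma 5.5.* It suffices to treat $\mathbb Z^2$. By reflecting the axes and taking the best of four answers, we may restrict each minimum to points with $\tau_1\le\sigma_1$ and $\tau_2\le\sigma_2$. The objective is then $2\sigma_1+2\sigma_2$ plus the value $g(\tau)-2\tau_1-2\tau_2$.

Sweep by first coordinate, taking points of $S$ first in case of ties. Insert these values into a balanced search tree keyed by second coordinate and storing subtree minima. Each $\sigma\in Q$ then needs one prefix-minimum query. ∎
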